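# Exponential Locality of Screw Dislocation Cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** The displacement around an atomistic screw dislocation is known to have a far-field expansion to every algebraic order. The known error bounds have uncontrolled constants and lose one logarithm per order. We determine the true size of both in the anti-plane model.

If the site energy is analytic near the reference state, truncation at order $K$ leaves an error of at most $(CK/r)^K$ at distance $r$ from the core. Optimal truncation therefore leaves an exponentially localised remainder. If the crystal has $m$-fold symmetry, the term of order $k$ contains at most $\lfloor k/m\rfloor$ logarithms. Both bounds are attained, and neither requires the equilibrium to be symmetric.

## 1. Introduction

The equilibrium displacement around a crystalline defect can be split into a continuum *predictor* and an atomistic *core corrector*. The decay of the corrector measures the locality of the core and controls the error of simulations on finite domains. For dislocations with the predictor of linearised elasticity, Ehrlacher, Ortner and Shapeev [6] proved that the corrector strain is $O(r^{-2}\log r)$.

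Braun, Buze and Ortner [1] improved this for anti-plane screw dislocations whose equilibrium inherits the rotational symmetry of the lattice, explaining a numerical observation in [7]. They obtained $O(r^{-3}\log r)$ on the square lattice and $O(r^{-4})$ on the mirror-symmetric triangular lattice. In BCC they obtained $O(r^{-4}\log r)$ after adding two explicit terms to the predictor.

Braun, Hudson and Ortner [3] then constructed expansions of arbitrary order, also for vectorial models. Their remainder at order $K$ has strain at most $C_K r^{-K-1}\log^K r$, with $C_K$ unspecified. Boundary conditions based on this result, all with algebraic rates, are developed in [4, 12].

We work in the anti-plane setting of [1] and prove the following.

(1) The core is *exponentially* localised. For analytic site energies the truncation error is at most $(CK/r)^K$, which is $O(e^{-cr})$ for $K$ proportional to $r$ (Theorem 2.4). This gives exponentially accurate boundary conditions (Theorem 3.1). The growth $K^K$ cannot be improved, and the series can diverge.

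(2) With $m$-fold symmetry, the factor $\log^K r$ of [3] can be replaced by $\log^{\lfloor K/m\rfloor}r$, for every equilibrium (Theorem 2.2). The $l$-th power of the logarithm generically does appear at order $ml$ (Theorem 2.5). For $m=1$ this confirms, for anti-plane models, an expectation stated in [3].

(3) The two main theorems of [1] take a sharp form, for differences of all orders and without the inheritance assumption (Corollary 2.3). The logarithm on the square lattice is absent. The one in BCC is generically present.

We do not treat vectorial displacements, and we assume a smooth site energy where [1] assumes $C^6$.

**Outline:** Section 2 states the model and the results. Section 3 applies them to supercell approximations, and Section 4 concludes. Section 5 contains the proofs.

## 2. Main results

### 2.1. Atomistic model for a screw dislocation

We place the dislocation at the origin and write $z=x_1+ix_2=re^{i\theta}$. The atoms occupy a translate $\Lambda\not\ni0$ of a Bravais lattice $\Lambda_0\subset\mathbb R^2$. Let $\mathcal R=-\mathcal R\subset\Lambda_0\setminus\{0\}$ be a finite set generating $\Lambda_0$. Put
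$$D_\rho u=u(\cdot+\rho)-u,\qquad Du=(D_\rho u)_{\rho\in\mathcal R},\qquad \|u\|_{\dot{\mathcal H}^1}=\|Du\|_{\ell^2}.$$

The site energy $V\in C^\infty(\mathbb R^{\mathcal R})$ is periodic in each variable, with period the Burgers vector $b\ne0$. We assume the point symmetry $V(A)=V((-A_{-\rho})_\rho)$ and lattice stability,
$$\sum_{x\in\Lambda}\nabla^2V(0)[Du,Du]\ge c_0\|u\|^2_{\dot{\mathcal H}^1},\qquad c_0>0.$$
After a linear change of coordinates, the linearised continuum operator is a multiple of $\Delta$. The predictor and the energy are then
$$\hat u=\frac{b\theta}{2\pi}=\beta\log z+\bar\beta\log\bar z,\quad \beta=\frac b{4\pi i},\qquad \mathcal E(u)=\sum_{x\in\Lambda}\big(V(D\hat u+Du)-V(D\hat u)\big).$$
A critical point $\bar u\in\dot{\mathcal H}^1$ is *strongly stable* if $\delta^2\mathcal E(\bar u)$ is coercive.

The model has *$m$-fold symmetry*, $m\in\{1,2,3,4,6\}$, if the rotation $Q$ through $2\pi/m$ satisfies
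$$Q\mathcal R=\mathcal R,\qquad V(A)=V((A_{Q\rho})_\rho).$$
This restricts neither $\bar u$ nor the position of the core, and for $m=1$ it is no restriction at all. In [1], BCC has $m=3$ and the square lattice has $m=4$. The mirror-symmetric triangular lattice has $m=6$.

We use the following known facts. See [2] for a correction to the argument of [6].

**Theorem 2.1** ([6, 3]). *The energy $\mathcal E$ is smooth on $\dot{\mathcal H}^1$. After subtraction of a constant, every critical point satisfies $|D^j\bar u|\lesssim r^{-1-j}\log r$ for all $j\ge0$ and large $r$. The Hessian of the homogeneous lattice has a Green's function $\mathcal G$ with $|D^j\mathcal G(x)|\lesssim(1+|x|)^{-j}$ for $j\ge1$.*

From now on $\bar u$ is any critical point, normalised in this way.

### 2.2. Symmetry and logarithms

Let $\mathcal P_0=\mathbb C$, and for $k\geq1$ let
$$\mathcal P_k=\operatorname{span}\{r^{-k}(\log r)^le^{in\theta}:\ l\ge0,\ |n|\le3k\}.$$

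**Theorem 2.2 (Far-field expansion).** *Suppose the model has $m$-fold symmetry. There are unique real $u_k\in\mathcal P_k$, $k\ge1$, such that for all $K\ge1$, $j\ge0$ and large $r$,*
$$\Big|D^j\Big(\bar u-\sum_{k<K}u_k\Big)\Big|\lesssim r^{-K-j}\log^{\lfloor K/m\rfloor}r.\tag{2.1}$$
*Each $u_k$ has degree at most $\lfloor k/m\rfloor$ in $\log r$. It is determined by its predecessors up to a multipole $\operatorname{Re}(a_kz^{-k})$. Moreover,*
$$u_{ml}=2\operatorname{Re}(\kappa_lz^{-ml})\log^lr+\text{lower powers of }\log r,$$
*where $\kappa_l$ depends on the model but not on $\bar u$.*

For BCC we assume the line reflection symmetry of [1]. We write $u_1^*,u_2^*$ for the multiples of $r^{-1}\cos3\theta$ and $r^{-2}\sin6\theta$ that solve the corrector equations there. The notation $f=O_*(r^{-k})$ means $|D^jf|\lesssim r^{-k-j}$ for every $j\ge0$.

**Corollary 2.3.** *In the three models of [1] there is a point $x_*$ with the following property. If $z,r,\theta$ are centred at $x_*$, then $w=\bar u+\hat u-\hat u(\cdot-x_*)$, taken modulo $b$, satisfies*
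$$\begin{aligned}
w&=O_*(r^{-2})&&\text{(square)},\\
w&=\operatorname{Re}(a_2z^{-2}+a_3z^{-3})+O_*(r^{-4})&&\text{(triangular, mirror-symmetric)},\\
w&=u_1^*+u_2^*+\operatorname{Re}(a_2z^{-2})+2\operatorname{Re}(\kappa_1z^{-3})\log r+O_*(r^{-3})&&\text{(BCC)}.
\end{aligned}$$
*If $\bar u$ inherits the rotational symmetry as in [1], then $x_*=0$ and $a_2=0$.*

*Remark.* The shift $x_*$ is necessary. Translating a symmetric equilibrium by a lattice vector gives a critical point of the same energy functional with $x_*\neq0$.

### 2.3. Exponential locality

**Theorem 2.4 (Exponential locality).** *Suppose $V$ is real-analytic near $0$. There is a constant $C$ such that, for all $K\ge1$ and all $x\in\Lambda$ with $r\ge CK$,*
$$\Big|\bar u(x)-\sum_{k\le K}u_k(x)\Big|\le\Big(\frac{CK}r\Big)^K.\tag{2.2}$$
*In particular, for $K=\lfloor r/(eC)\rfloor$ the error is at most $e^{1-r/(eC)}$.*

No rotational symmetry is needed here.

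*Idea of the proof.* We interpolate $\bar u$ and extract the $u_k$ one at a time. To obtain (2.2), gaining a factor $r^{-d}$ must cost no more than $(CK)^d$. The nonlinear terms of the force meet this requirement. The linear strain-gradient terms miss it by one factor of $K$ on nearly harmonic modes.

We remove the linear terms to all orders by a change of variables in Fourier space that conjugates the lattice Hessian to $\Delta$. The transformed nonlinearity has polynomial coefficients, but it still places at most $d+1$ derivatives on any one factor at degree $d$. This closes the estimates.

### 2.4. Optimality

**Theorem 2.5.**

*(a) Suppose the model has $m$-fold symmetry. There is a smooth periodic $P$, polynomial near $0$, such that $V+\tau P$ satisfies the same assumptions and has $\kappa_l\ne0$ for every $l\ge1$, for all but countably many $\tau\in\mathbb R$. For $m=3$ the line reflection symmetry of [1] is preserved. For each $m$, some of these potentials have strongly stable critical points.*

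*(b) On the square lattice there is a potential, analytic near $0$, with a strongly stable critical point for which*
$$\max_\theta|u_k|\ge(ck/r)^k\qquad\text{for all even }k\text{ and all }r.$$
*Thus the series $\sum u_k$ diverges, and the right side of (2.2) cannot be replaced by $(o(K)/r)^K$.*

## 3. Numerical approximation

Let $\Omega_R\supset\Lambda\cap B_R$ be finite, and let $K=\lfloor R/(eC)\rfloor$ with $C$ from Theorem 2.4.

**Theorem 3.1.** *Suppose $V$ is analytic near $0$ and $\bar u$ is strongly stable. For large $R$ there is $\bar u_R$, equal to $\sum_{k\le K}u_k$ outside $\Omega_R$ and in equilibrium on $\Omega_R$, such that*
$$\|\bar u_R-\bar u\|_{\dot{\mathcal H}^1}\lesssim e^{-cR}.$$

*Proof.* Let $f=(\sum_{k\le K}u_k-\bar u)\mathbf 1_{\Lambda\setminus\Omega_R}$. By (2.2), $\|f\|_{\dot{\mathcal H}^1}\lesssim\|f\|_{\ell^2}\lesssim Re^{-K}$. The function $\bar u+f$ has the required boundary values, a residual of size $O(Re^{-K})$, and a uniformly coercive Hessian. Apply the inverse function theorem in the space of displacements supported in $\Omega_R$. ∎

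This boundary condition uses the $K=O(R)$ exact multipole coefficients of $\bar u$. We do not analyse their computation, which is studied at fixed order in [4, 12].

## 4. Conclusion

For analytic site energies, continuum fields describe an anti-plane screw dislocation up to an exponentially small error. Crystal symmetry limits how often logarithms appear, even when the core breaks that symmetry. Our conjugation uses that the symbol of the Hessian is scalar, and we have not proved an analogue of (2.2) for vectorial models.

## 5. Proofs

We adapt several classical tools: spline quasi-interpolation [11], expansion by shifting weights [9], nested-domain estimates for analyticity [10], and conjugation by a quantised change of variables in the spirit of [5].

### 5.1. Auxiliary results

By periodicity, $y=\hat u+\bar u$ may be evaluated with any local branch of $\theta$. It solves $F(y)=0$, where
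$$F(y)(x)=c\sum_{\sigma\in\mathcal R}\big(\partial_\sigma V(Dy(x))-\partial_\sigma V(Dy(x-\sigma))\big).$$
We choose $c$ so that the linear part is $H=h(\nabla)$ with $h(\xi)=|\xi|^2+O(|\xi|^4)$. The function $h$ is even because $\nabla^2V(0)$ is symmetric.

Taylor expansion gives the formal series
$$F(y)=\Delta y-\sum_{d\ge1}N_d(y).\tag{5.1}$$
Here $N_d$ is a finite combination of products of $p\le d+1$ derivatives of $y$. Each has order at least one, and their total order is $d+2$.

Let $D_1,D_2$ be the differences along a basis of $\Lambda_0$, and let $D^\alpha=D_1^{\alpha_1}D_2^{\alpha_2}$. Cauchy's estimate for $w\mapsto(1+w)^\xi$ on $|w|=1/2$ gives, for real $\xi$,
$$\Big|\partial_\xi^a\binom\xi n\Big|\le2^{n+|\xi|}.\tag{5.2}$$

**Lemma 5.1 (Interpolation).** *For $q\ge1$ there is $U\in C^q(\mathbb R^2)$ with the following property. Let $\omega_j(x)$ be the maximum of $|D^\alpha\bar u|$ over $|\alpha|=j$ and over $B_{Cq}(x)$. Then*
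$$|\nabla^jU|\le C^j\sum_{n\le2q+2}\frac{(Cq)^n}{n!}\,\omega_{j+n}\quad(j\le q),\qquad |U-\bar u|\le C^q\omega_q\ \text{ on }\Lambda.$$
*The constant $C$ is independent of $q$.*

*Proof.* Use lattice coordinates. Let $S$ be the $(q+2)$-fold convolution of $\mathbf 1_{[-1,0]}$. Let $T$ be the Taylor polynomial of degree $q+1$ of $(\log(1+w)/w)^{q+2}$. Its $n$-th coefficient is at most $(Cq)^n/n!$ in modulus. Set
$$U(x)=\sum_{\ell\in\Lambda}S(x_1-\ell_1)S(x_2-\ell_2)\,\big(T(D_1)T(D_2)\bar u\big)(\ell).$$
Differentiation lowers the order of the spline and places a difference on the data. Hence $\partial^\alpha U$ is an average of nearby values of $D^\alpha T(D_1)T(D_2)\bar u$, which gives the first bound.

On polynomials of degree at most $q+1$, summation against $S$ acts as $(D/\log(1+D))^{q+2}$. The construction therefore reproduces them. On $\Lambda$, the difference $U-\bar u$ is thus a polynomial in $D_1,D_2$ applied to $\bar u$, with no terms of degree below $q$. Its degree is $O(q)$ and its coefficients have absolute sum at most $C^q$. This gives the second bound. ∎

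**Lemma 5.2.** *Let $G\in C^q(B)$ with $B=B_{Cq}(x)$. For $j<q$,*
$$|\nabla^jG(x)|\le C^q\big(\max_{\Lambda\cap B}|G|+\sup_B|\nabla^qG|\big).$$

*Proof.* Call the bracket $M$. Let $T$ be the Taylor polynomial of $G$ at $x$ of degree $q-1$, and let $\ell$ be a lattice point nearest to $x$. Then $|T|\le C^qM$ on $\Lambda\cap B$, so $|D^\alpha T(\ell)|\le C^qM$ for $|\alpha|<q$. Differentiate Newton's formula $T(\ell+\xi)=\sum_\alpha D^\alpha T(\ell)\binom\xi\alpha$ and use (5.2). ∎

Next we pass to polar form. Fix $R$, put $t=\log(r/R)$, and write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. For a real function $Y$ with single-valued gradient, set
$$v=z\partial Y=\tfrac12(\partial_t-i\partial_\theta)Y,\qquad\mathcal L=\partial_t+i\partial_\theta,\qquad\text{so that}\quad\mathcal Lv=\tfrac12r^2\Delta Y.$$
Let $v^+=v$ and $v^-=\bar v$, and let $\mathcal D^a$ denote any product of $a$ operators from $\{\partial_t,\partial_\theta\}$. We have
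$$\frac{z^\mu\bar z^{\mu'}\partial^\mu\bar\partial^{\mu'}}{\mu!\,\mu'!}=\binom{z\partial}{\mu}\binom{\bar z\bar\partial}{\mu'}.$$
By (5.2), for $|\alpha|\ge1$ it follows that
$$\frac{r^{|\alpha|}\nabla^\alpha Y}{\alpha!}\ \text{ is a combination of the functions }\ e^{i\nu\theta}\frac{\mathcal D^av^\pm}{a!},\quad a<|\alpha|,\ |\nu|\le|\alpha|.\tag{5.3}$$
The coefficients have absolute sum at most $C^{|\alpha|}$. In particular, $r^2N_d(Y)$ is a combination of *terms of degree $d$*, by which we mean expressions
$$r^{-d}e^{i\nu\theta}\prod_{s=1}^p\frac{\mathcal D^{a_s}v^\pm}{a_s!},\qquad|\nu|\le3d,\quad a_s\le2d.\tag{5.4}$$

### 5.2. Existence of the expansion

Fix $K\ge1$ and $0<\delta\le1/(4K)$. For $0\le k\le K$ put
$$\eta=\frac1{4K},\qquad N_k=2(K-k),\qquad\lambda_k=(1-\eta)k-\tfrac12\in[k-\tfrac34,\,k-\tfrac12].$$
In the rest of the paper, $N_k$ as a norm index always means this integer.

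Let $f=\sum_nf_n(t)e^{in\theta}$, and let $|\cdot|_*$ be a norm on functions of $t$. Define
$$[f]_j=\max_{a+a'=j}\sum_n|n|^a|\partial_t^{a'}f_n|_*,\qquad\|f\|_N=\sum_{j\le N}\binom Nj\delta^j[f]_j.$$
We use two choices of $|\cdot|_*$.

- The choice $|\varphi|_*=\sup_{t\ge0}e^{\lambda t}|\varphi(t)|$ defines $\|f\|_{\lambda,N}$.
- For $f\in\mathcal P_k$, the choice $|\varphi|_*=\sup_{t\in\mathbb C}e^{-\eta k|t|}|e^{kt}\varphi(t)|$ defines $|||f|||_{k,N}$. This norm dominates $\|f\|_{(1-\eta)k,N}$.

These norms increase with $N$ and have three further properties.

**(N1)** Both families are submultiplicative, with the first index additive. Indeed, the Leibniz and Vandermonde identities give $[fg]_j\le\sum_n\binom jn[f]_n[g]_{j-n}$, and $\binom Nj\binom jn\le\binom Nn\binom N{j-n}$.

**(N2)** For $a\le n$, in either family,
$$\|\mathcal D^af\|_N/a!\le\big(e/(\delta n)\big)^a\|f\|_{N+n}.$$
This follows from $\binom{N+n}{j+a}\ge\binom Nj\binom na$ and $\binom na\ge(n/a)^a$.

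**(N3)** For $f\in\mathcal P_k$,
$$|||\mathcal D^af|||_{k,N}\le(3k)^a|||f|||_{k,N}.$$
Indeed, $|n|\le3k$. By Cauchy's estimate on circles of radius $1/(\eta k)$, differentiating the polynomial $e^{kt}f_n$ costs at most $e\eta k$.

**Lemma 5.3 (One step).** *Let $0\le k<K$ and $\mathcal Lw=f+g$, where $f\in\mathcal P_k$, and $f=0$ if $k=0$. Suppose the right side below is finite. Then there is $v_k\in\mathcal P_k$ with $\mathcal Lv_k=f$ and*
$$|||v_k|||_{k,N_k}+\|w-v_k\|_{\lambda_{k+1},N_{k+1}}\le C_1\Big(\|w\|_{\lambda_k,N_k}+\frac Kk|||f|||_{k,N_k}+\|g\|_{\lambda_{k+1},N_{k+1}}\Big).$$
*Here $C_1\geq1$ is absolute, and the middle term is omitted for $k=0$.*

*Proof.* On the $n$-th mode, $\mathcal L=\partial_t-n$. If $\mathcal L\varphi=\psi$, then
$$\partial_t^a\varphi_n=n^a\varphi_n+\sum_{j<a}n^{a-1-j}\partial_t^j\psi_n.$$
Since $j\binom Nj\le N\binom N{j-1}$ and $N\delta\le1$, this gives
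$$\|\varphi\|_N\le\sum_n(1+\delta|n|)^N|\varphi_n|_*+\|\psi\|_N.\tag{5.5}$$
The sum on the right is itself at most $\|\varphi\|_N$. It therefore suffices to estimate undifferentiated modes.

Write $f_n=e^{-kt}q_n$, and define the $n$-th mode of $v_k$ as $e^{-kt}p_n$, where
$$p_n=-\sum_{j\ge0}\frac{q_n^{(j)}}{(n+k)^{j+1}}\quad(n\ne-k),\qquad p_{-k}(t)=w_{-k}(0)+\int_0^\infty e^{ks}g_{-k}\,ds+\int_0^tq_{-k}\,ds.$$
Since $e\eta k\le e/4$, the first formula costs a factor of at most $4$. In the second, the integral of $g_{-k}$ costs at most $4$, and that of $q_{-k}$ at most $1/(\eta k)=4K/k$. Also $(1+\delta k)^{N_k-N_{k+1}}\le4$. With (5.5), this bounds $v_k$.

Now $\tilde w=w-v_k$ solves $\mathcal L\tilde w=g$. For $n\ge-k$ we have
$$\tilde w_n(t)=-\int_t^\infty e^{n(t-s)}g_n(s)\,ds.$$
For $n>-k$ this holds because $\tilde w_n=O(e^{-\lambda_kt})$ and $\lambda_k>k-1$. For $n=-k$ it holds by the choice of $p_{-k}(0)$. For $n<-k$ we use instead
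$$\tilde w_n(t)=e^{nt}\tilde w_n(0)+\int_0^te^{n(t-s)}g_n(s)\,ds.$$
As $\lambda_{k+1}\in[k+\frac14,k+\frac12]$, each integral costs at most $4$ in the weight $e^{\lambda_{k+1}t}$. Apply (5.5) again. ∎

We apply the lemma to equations of the form
$$\mathcal Lv=f:=\sum_{1\le d<K}(\text{combination of terms of degree }d)+E,\qquad\|v\|_{0,4K}+\|E\|_{K,2K}<\infty.\tag{5.6}$$
Given $v_0,\dots,v_{k-1}$, set $w_k=v-\sum_{j<k}v_j$. Let $f_k\in\mathcal P_k$ be the part of order $k$ obtained by substituting $\sum v_j$ for $v$ in the terms. Set $g_k=f-\sum_{j<k}f_j$. Then $\mathcal Lw_k=f_k+g_{k+1}$.

Regard a term of degree $d<k$ as a multilinear form $M$. By telescoping, its contribution to $g_k$ is
$$\sum_{s=1}^p\ \sum_{\substack{k_1+\dots+k_s=k-d\\k_s\ge1}}M(v_{k_1},\dots,v_{k_{s-1}},w_{k_s},v,\dots,v).\tag{5.7}$$
Terms of degree $d\ge k$, and $E$, enter $g_k$ unchanged.

Thus $f_k$ and $g_{k+1}$ involve only $v$, the $v_j$ with $j<k$, and the $w_j$ with $j\le k$. Their norms in Lemma 5.3 are finite by (N1) and (N2), because $a_s\le2d$. The lemma therefore constructs $v_0,\dots,v_{K-1}$ successively, with
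$$X_k:=|||v_k|||_{k,N_k}<\infty,\qquad W_k:=\|w_k\|_{\lambda_k,N_k}<\infty.$$

**Proposition 5.4.** *There are unique real $u_k\in\mathcal P_k$ such that $\bar u-\sum_{k<K}u_k=O(r^{-K+3/4})$ on $\Lambda$ for every $K$. The series $\hat u+\sum u_k$ formally annihilates (5.1).*

*Proof.* Take $U$ from Lemma 5.1 with $q=10K$, and let $Y=\hat u+U$. By Theorem 2.1,
$$|\nabla^jU|\lesssim r^{-j}\ \ (j\le q),\qquad U\to0,\qquad U-\bar u=O(r^{-q})\text{ on }\Lambda.$$
Hence $F(Y)=O(r^{-q})$ on $\Lambda$, and $\nabla^qF(Y)=O(r^{-q})$ everywhere. By Lemma 5.2, all derivatives of $F(Y)$ of order below $q$ are $O(r^{-q})$. Taylor's theorem now gives (5.6) for $v=z\partial Y$ and large $R$.

The constant $v_0$ equals $\beta$. Its imaginary part is fixed by the jump of $Y$, and its real part vanishes because $\partial_tU=2\operatorname{Re}v$ and $U$ is bounded. Put $u_k=-2\operatorname{Re}\int_t^\infty v_k$. Then
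$$U-\sum_{k<K}u_k=-2\operatorname{Re}\int_t^\infty w_K=O(r^{-K+3/4}).$$

A nonzero element of $\mathcal P_k$ cannot be $o(r^{-k})$ on $\Lambda$, since the directions of distant lattice points are dense. This gives uniqueness and independence of $K$.

The same remainder formula with $w_{K-1}$ can be differentiated, so $v_k=z\partial u_k$ for $k<K-1$. The identity $\mathcal Lv_k=f_k$ is then the formal equation at order $k$. ∎

### 5.3. Counting logarithms

*Proof of Theorem 2.2.* Let $L=\log r$. Give the monomial $z^{-a}\bar z^{-c}L^l$ the *exponent* $(a,c)$ and the *excess* $a+c-ml$. Call it *resonant* if $ac=0$. We count $\hat u$ as having exponent $(0,0)$ and excess $0$.

Write $N_d$ in terms of $\partial$ and $\bar\partial$. Suppose a product in $N_d$ contains $\mu$ operators $\partial$ and $\mu'$ operators $\bar\partial$. Rotational symmetry forces $\mu\equiv\mu'\pmod m$. Applied to monomials and multiplied by $z\bar z$, the product adds their exponents and then adds the *shift* $(\mu-1,\mu'-1)$.

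A shift has entries at least $-1$ that are congruent modulo $m$. Its *size*, the sum of its entries, is $d\ge1$. The power of $L$ is at most the sum of the powers in the factors.

For a polynomial $\pi$,
$$z\bar z\,\partial\bar\partial\big(z^{-a}\bar z^{-c}\pi(L)\big)=z^{-a}\bar z^{-c}\,(\tfrac12\partial_L-a)(\tfrac12\partial_L-c)\,\pi(L).$$
Solving for $u_k$ therefore preserves the degree in $L$ when $ac\ne0$. When $ac=0$ it raises the degree by one and leaves a free multipole.

Unwinding the recursion, every source monomial is built from a nonempty list of shifts and some resonant monomials of lower order. Its exponent is the sum of these constituents. Its excess is at least the total size of the shifts plus the total excess of the resonant constituents.

For $m\ge3$ no shift of size one is resonant, so $u_1$ has no logarithm. Moving the origin to $z_*$ changes the coefficient of $z^{-1}$ by $\beta z_*$. We choose $z_*$ to make this coefficient vanish. The formal equation is translation invariant. Re-expansion about a new origin only adds derivatives of existing terms, and these have larger excess. So we may assume, for $m\ge3$, that there is no resonant monomial of order one.

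We prove by induction on the order that resonant monomials have nonnegative excess. By conjugation it suffices to consider a source with $c=0$. We claim that
$$\text{its shifts have total size at least }m,\quad\text{or its excess is greater than }m.\tag{5.8}$$
For $m\le2$, every shift has size at least $m$.

For $m\ge3$, let $n$ be the number of shifts with second entry $-1$. Each has size at least $m-2$. The second entries of all other constituents are nonnegative and sum to $n$.

- If $n=0$, some shift is $(a,0)$ with $a\ge m$.
- If $n=1$, some constituent has second entry $1$. It must be a shift, and its size is at least $2$.
- If $n\ge2$, then $n(m-2)\ge m$ unless $m=3$ and $n=2$. In that case either there is a third shift, or there is a resonant constituent of exponent $(0,2)$. By induction the latter has no logarithm, so the source has excess at least $4$.

This proves (5.8). The source thus has excess at least $m$, and solving lowers this by at most $m$. The induction is complete.

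It follows that non-resonant monomials have positive excess. Hence $l\le k/m$ throughout $u_k$, and only $z^{-ml}L^l$ and its conjugate can attain equality.

By (5.8), a monomial of excess zero is produced only by shifts of total size exactly $m$ and resonant constituents of excess zero. Free multipoles have positive excess. By induction, $\kappa_l$ does not depend on them.

Finally, apply Proposition 5.4 with $K+j+1$ in place of $K$, and take differences of the additional terms. This gives (2.1). ∎

*Proof of Corollary 2.3.* Centre the expansion at the point $z_*$ above. For $m=4,6$ we have $N_1=N_3=0$, so $u_1=0$. This settles $m=4$.

Let $m=3$ or $6$. By point symmetry, $N_2$ has only linear and cubic terms. As in [1], rotational symmetry makes them multiples of $\Delta^2y$ and $\operatorname{div}(|\nabla y|^2\nabla y)$. Both vanish on $\hat u$.

For $m=6$, therefore, $u_2$ and $u_3$ are harmonic. For $m=3$, the equations for $u_1,u_2$ are those of [1], so $u_1=u_1^*$ and $u_2-u_2^*$ is harmonic. Theorem 2.2 gives the remaining terms and the estimates.

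If $\bar u$ is invariant under a rotation of order $3$ or $4$, then so is each $u_k$, by uniqueness. This excludes $z^{-1}$ and $z^{-2}$. ∎

### 5.4. Estimates for analytic potentials

In this subsection and the next, $V$ is analytic near $0$. Constants may depend on the model and on $\bar u$, but not on $K$ or on any order of differentiation.

**Lemma 5.5.** *We have $|D^\alpha\bar u|\le C^{|\alpha|+1}|\alpha|!\,r^{-|\alpha|}$ whenever $r\ge C(|\alpha|+1)$.*

*Proof.* For $h$ larger than a constant $h_0$, and any $w$ on $B_h(x)$,
$$|D^2w(x)|\le Ch^{-1}\sup_{B_h(x)}|Dw|+C\log h\,\sup_{B_h(x)}|Hw|.\tag{5.9}$$
To see this, multiply $w-w(x)$ by a cut-off at scale $h$, apply $H$, and convolve with $D^2\mathcal G$. The commutator is $O(h^{-1}\sup|Dw|)$ and is supported on an annulus, over which $\sum|D^2\mathcal G|\le C$.

Let $g=Dy$, computed with local branches. Then $Hy$ is a fixed combination of first differences of $Q(g)$, where $Q$ is analytic and $Q(g)=O(|g|^2)$.

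Let $L_0$ bound the lengths of the basis vectors. For a large constant $R_0$, put
$$m_j[f](s)=\sup_{|\alpha|=j,\ |x|\ge s+L_0j}|D^\alpha f(x)|,\qquad M_j=\sup_{s\ge R_0}\frac{s(s-R_0)^j}{j!}\,m_j[g](s).$$
By Theorem 2.1, each $M_j$ is finite, and $M_0\le C_0$ independently of $R_0$. The discrete Leibniz rule gives
$$m_j[f_1f_2]\le\sum_n\binom jnm_n[f_1]\,m_{j-n}[f_2].$$
The shifts in that rule are absorbed by the offset $L_0j$.

For $j\ge1$ take $h=(s-R_0)/(j+1)$. If $h$ exceeds a suitable constant, apply (5.9) on balls of radius $h/2$ to the differences of $y$ of order $j-1$. This gives
$$m_j[g](s)\le Ch^{-1}m_{j-1}[g](s-h)+C\log h\;m_j[Q(g)](s-h).$$
For bounded $h$ use $m_j\le2m_{j-1}$ instead.

We have $s-h\ge s/2$ and $(1+1/j)^j\le e$. Also $s^{1-p}\log s\le CR_0^{-p/4}$ for $p\ge2$ and $s\geq R_0$. Hence $M(\tau)=\sum_{j\le J}M_j\tau^j$ satisfies, for $\tau\ge0$,
$$M(\tau)\le C_0+C\tau M(\tau)+\sum_{p\ge2}\big(CR_0^{-1/4}M(\tau)\big)^p.$$
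Fix $\tau_0=1/(3C)$ and take $R_0$ large. The inequality then excludes the value $M(\tau)=3C_0$ on $[0,\tau_0]$. By continuity, $M(\tau_0)<3C_0$ for every $J$.

Thus $M_j\le3C_0\tau_0^{-j}$. Take $s=r-L_0j$, and subtract $\hat u$, whose differences satisfy the same bounds. ∎

We now remove the linear terms from (5.1). Write $h(\xi)=\xi\cdot\mathsf A(\xi)\xi$, with $\mathsf A$ real-analytic, symmetric and equal to $\mathrm{Id}+O(|\xi|^2)$. Then
$$\phi(\xi)=\mathsf A(\xi)^{1/2}\xi=\xi+O(|\xi|^3)\qquad\text{satisfies}\qquad h=\phi\cdot\phi.$$
Define the formal operator
$$\Psi=\sum_\gamma\frac{x^\gamma}{\gamma!}\big(\phi(\nabla)-\nabla\big)^\gamma,\qquad\text{so that}\quad\Psi e^{x\cdot\xi}=e^{x\cdot\phi(\xi)}.$$
Define $\Phi$ in the same way from $\phi^{-1}$. Let $\Psi_d,\Phi_d$ be the parts in which the number of derivatives exceeds the degree in $x$ by $d$. These are finite differential operators, and $\Psi_0=\Phi_0=\mathrm{Id}$.

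Testing on exponentials gives $\Phi\Psi=\mathrm{Id}$ and $\Psi H=\Delta\Psi$, degree by degree. Hence
$$\Psi F(y)=\Delta\Psi y-\sum_{d\ge1}\tilde N_d(\Psi y),\qquad\sum_d\tilde N_d:=\Psi\circ(H-F)\circ\Phi.\tag{5.10}$$
In $\tilde N_d$, the number of derivatives exceeds the degree in $x$ by $d+2$.

**Lemma 5.6.** *The operator $\tilde N_d(y)$ is a combination of products*
$$x^\gamma\prod_{s=1}^p\frac{\nabla^{\alpha_s}y}{\alpha_s!},\qquad2\le p\le d+1,\quad1\le|\alpha_s|\le d+1,\quad2|\gamma|\le d-1.$$
*For $d\ge1$, the operators $\Psi_d,\Phi_d$ are combinations of $x^\gamma\nabla^\alpha/\alpha!$ with $1\le|\alpha|\le3d/2$. In each case the coefficients have absolute sum at most $C^dd!$.*

*Proof.* On exponentials $e^{x\cdot\xi_1},\dots,e^{x\cdot\xi_p}$, the $p$-linear part of $H-F$ multiplies their product by a symbol $n_p(\xi)$. This symbol vanishes if any $\xi_s=0$, and vanishes to order $p+1$ at the origin. Analyticity of $V$ gives $|n_p|\le C^p$ for $\sum|\xi_s|\le1$.

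After conjugation the symbol becomes
$$n_p(\phi^{-1}\xi_1,\dots,\phi^{-1}\xi_p)\sum_\gamma\frac{x^\gamma\omega^\gamma}{\gamma!},\qquad\omega=\phi\Big(\sum_s\phi^{-1}\xi_s\Big)-\sum_s\xi_s.$$
The function $\omega$ vanishes to third order at the origin. It also vanishes when all but one of the $\xi_s$ are zero. So every monomial of $\omega$, and of the first factor, involves at least two of the $\xi_s$.

Take a monomial of degree $d_0\ge p+1$ from the first factor, and $|\gamma|$ monomials of degrees $d_j\ge3$ from $\omega$. Their product belongs to $\tilde N_d$ with
$$d=(d_0-2)+\sum_j(d_j-1).$$
Its degree in any one $\xi_s$ is at most $(d_0-1)+\sum_j(d_j-1)=d+1$. This proves the restrictions on the indices.

The coefficient of $x^\gamma$ is holomorphic and bounded by $C^{p+|\gamma|}/\gamma!$ on $\{\sum|\xi_s|\le c\}$, with $c$ independent of $p$. Write $\alpha=(\alpha_1,\dots,\alpha_p)$, so that $|\alpha|=d+2+|\gamma|$. Apply Cauchy's estimate on a polydisc with radii proportional to the entries of $\alpha$. It bounds the coefficient of $x^\gamma\xi^\alpha$ by
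$$C^d\frac{|\alpha|!}{\gamma!\,\alpha!}\le C'^d\frac{d!}{\alpha!}.$$
There are at most $C^d$ triples $(p,\gamma,\alpha)$.

The same argument with $\omega=\phi^{\pm1}(\xi)-\xi$ treats $\Psi_d$ and $\Phi_d$. There $|\alpha|=d+|\gamma|$ and $2|\gamma|\le d$. ∎

**Lemma 5.7.** *Let $Y=\hat u+U$, with $U$ from Lemma 5.1 for $q=10K$, and let $\tilde Y=\sum_{d<K}\Psi_dY$. Then $\tilde Y-\hat u\to0$ at infinity. For $r\ge CK$ we have $|U-\bar u|\le(CK/r)^K$ on $\Lambda$, and*
$$|\nabla^j\tilde Y|\le C^jj!\,r^{-j}\qquad(1\le j\le4K+3),\tag{5.11}$$
$$\Big|\nabla^j\Big(\Delta\tilde Y-\sum_{d<K}\tilde N_d(\tilde Y)\Big)\Big|\le C^jj!\,r^{-j-2}\Big(\frac{CK}r\Big)^K\qquad(j\le2K+2),\tag{5.12}$$
$$\Big|Y-\sum_{d<K}\Phi_d\tilde Y\Big|\le\Big(\frac{CK}r\Big)^K.\tag{5.13}$$

*Proof.* Lemmas 5.1 and 5.5 give, for $r\ge Cq$,
$$|\nabla^jY|\le C^jj!\,r^{-j}\quad(1\le j\le q),\qquad|U-\bar u|\le(Cq/r)^q\ \text{ on }\Lambda.$$
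Since $U\to0$ and $\Psi_dY=O(r^{-d})$ for $d\geq1$, also $\tilde Y-\hat u\to0$.

Fix $x_0$ with $|x_0|=r$. The left sides of (5.11)–(5.13) involve only derivatives of $Y$ at $x_0$ of order below $q$. We may therefore replace $Y$ by the Taylor polynomial $T$ of $Y-Y(x_0)$ of degree $q-1$. This polynomial is bounded by $C$ on a complex ball of radius $cr$ about $x_0$.

Put $\Psi^\varepsilon=\sum_{d<K}\varepsilon^d\Psi_d$, and define $\Phi^\varepsilon$ and $\tilde N^\varepsilon$ likewise. Let $F^\varepsilon$ be $\varepsilon^{-2}$ times the operator $F$ with all lattice vectors multiplied by $\varepsilon$. Then
$$F^\varepsilon(T)=\Delta T-\sum_d\varepsilon^dN_d(T)$$
is holomorphic for $|\varepsilon|\le c'r$, and is bounded by $Cr^{-2}$ on a smaller ball.

Apply Lemma 5.6 and Cauchy's estimate to a bounded holomorphic function on such a ball. On the ball of half the radius, $\Psi_d$, $\Phi_d$ and $r^2\tilde N_d$ give functions bounded by $C^dd!\,r^{-d}$. Consequently, for $|\varepsilon|\le r/(CK)$, the three functions
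$$\Psi^\varepsilon T,\qquad r^2\big(\Delta\Psi^\varepsilon T-\tilde N^\varepsilon(\Psi^\varepsilon T)-\Psi^\varepsilon F^\varepsilon(T)\big),\qquad T-\Phi^\varepsilon\Psi^\varepsilon T$$
are bounded by $C$ on a ball of radius $c''r$.

The first bound gives (5.11). The other two functions vanish to order $K$ at $\varepsilon=0$, by (5.10) and $\Phi\Psi=\mathrm{Id}$. By the Schwarz lemma they are at most $(CK/r)^K$ at $\varepsilon=1$. This proves (5.13). It also proves (5.12), apart from the contribution of $\Psi^1G$, where $G=F(T)$.

At lattice points within distance $Cq$ of $x_0$, the polynomial $T$ differs from $y-Y(x_0)$ by at most $(Cq/r)^q$. Since $F(y)=0$, we get $|G|\le(Cq/r)^q$ there. Cauchy's estimate gives the same bound for $\nabla^qG$. By Lemma 5.2,
$$|\nabla^jG(x_0)|\le(CK/r)^{10K}\qquad(j<q).$$
The Taylor polynomial of $r^2G$ of degree $6K$ is therefore at most $(CK/r)^K$ on the complex ball of radius $r$. Only this polynomial enters $\nabla^j\Psi^1G(x_0)$ for $j\le2K+2$. Applying the bound for $\Psi^1$ to it completes (5.12). ∎

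### 5.5. Proof of Theorem 2.4

Let $v=z\partial\tilde Y$ and $R=AK$, where the large constant $A$ is chosen below. Until then, all constants are independent of $A$.

By (5.11), $|\mathcal D^jv|\le C^{j+1}j!$ for $j\le4K+2$. Using two additional angular derivatives to sum the Fourier series gives $[v]_j\le C^{j+1}j!$ for $j\le4K$, with weight $\lambda=0$. Take $\delta=c_*/K$ with $c_*$ small. Then
$$\|v\|_{0,4K}\le C_0$$
for some $C_0\ge1$. In the same way, (5.12) shows that $v$ satisfies (5.6) with
$$\|E\|_{K,2K}\le(C/A)^K.$$

By Lemma 5.6 and (5.3), the terms of degree $d$ now have coefficients of absolute sum at most $C^dd!$. They satisfy
$$p\le d+1,\qquad a_s\le d,\qquad\sum_sa_s\le d+2+|\gamma|-p\le2d-1.\tag{5.14}$$
Construct $v_k,w_k$ as in Section 5.2. As before, $v_0=\beta$.

**Lemma 5.8.** *Let $M$ be a term of degree $d$ satisfying (5.14). Let each $\varphi_s$ be $v_{k_s}$, $w_{k_s}$ or $v$, with $k_s=0$ in the last case. Write $\|\varphi_s\|$ for $X_{k_s}$, $W_{k_s}$ or $C_0$, respectively. Suppose $k=d+\sum k_s\le K$.*

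*If exactly one $\varphi_s$ is a remainder $w_{k_s}$, then*
$$d!\,\|M(\varphi_1,\dots,\varphi_p)\|_{\lambda_k,N_k}\le(C/A)^d\prod_s\|\varphi_s\|.$$
*If every $\varphi_s$ is $v_{k_s}$, then*
$$d!\,|||M(\varphi_1,\dots,\varphi_p)|||_{k,N_k}\le\frac kK(C/A)^d\prod_s\|\varphi_s\|.$$

*Proof.* If there is a remainder with index $k_s>k/2$, put $k_*=k-k_s$. Otherwise put $k_*=k$. Let
$$\xi=K/k_*\ge1,\qquad\mu=k_*/d\ge1.$$
We have two bounds for $\mathcal D^{a_s}\varphi_s/a_s!$ in the norm with $N_k$ derivatives.

(A) If $k-k_s\ge k_*/2$, then (N2) with $n=2(k-k_s)$ gives the bound $(C\xi)^{a_s}\|\varphi_s\|$. This applies to the remainder, and to all other factors with at most one exception.

(B) Every factor other than the remainder has the bound $(C\mu)^{a_s}e^{k_s/\mu}\|\varphi_s\|$. For $v_{k_s}$ use (N3) and $k_s^a/a!\le\mu^ae^{k_s/\mu}$. For $v$ use (N2) with $n=2K$. The indices of these factors sum to at most $k_*$, so the exponentials multiply to at most $e^d$.

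Use (A) for the remainder, which carries $a'\le d$ derivatives. Use (B) for the exceptional factor, which carries $a''\le d$. An absent factor counts as carrying none. For every other factor use the better bound. By (5.14), the total cost is at most
$$C^d\,\xi^{a'}\mu^{a''}\min(\xi,\mu)^{2d-1-a'-a''}\le C^d(\xi\mu)^d=C^d(K/d)^d.$$
Here the exponent of the minimum is nonnegative, since $a'+a''\le\sum a_s\le 2d-1$.

If there is no remainder, then $a'=0$ and $\xi=K/k$. The cost is then at most $C^d\xi^{d-1}\mu^d$, which gains the factor $k/K$.

Finally, $|||r^{-d}e^{i\nu\theta}|||_{d,N_k}\le R^{-d}(1+3d\delta)^{N_k}\le(C/R)^d$, and $d!\,(K/d)^d\le K^d$. Conclude with (N1). ∎

**Closing the induction.** Put $B=2C_1$ and
$$\mathbf X_k=\sum_{j<k}B^{-j}X_j,\qquad\mathbf W_k=\sum_{j\le k}B^{-j}W_j,$$
$$\mathbf E_k=\sum_{j\le k}B^{-j}\Big(\frac Kj|||f_j|||_{j,N_j}+\|g_{j+1}\|_{\lambda_{j+1},N_{j+1}}\Big),$$
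where the term with $f_0$ is omitted.

A term of degree $d$ that enters $g_{j+1}$ unchanged has only factors $v$. By (N2), all such terms of degree $d$ together have norm at most $(C/A)^dC_0^{d+1}$. For the other terms use (5.7) and Lemma 5.8, and sum over the indices $k_s$. Including $E$, we obtain
$$\mathbf E_k\le CB\sum_{d\ge1}(C/A)^d\,(C_0+\mathbf X_k+\mathbf W_k)^{d+1}.\tag{5.15}$$
Since $W_0\le C_0$, Lemma 5.3 gives, for $k<K$,
$$\mathbf W_{k+1}\le C_0+\tfrac12(\mathbf W_k+\mathbf E_k),\qquad\mathbf X_{k+1}\le C_1(\mathbf W_k+\mathbf E_k).$$

Choose $A$, independently of $K$, so large that the right side of (5.15) is at most $1$ whenever
$$\mathbf W_k\le2C_0+1,\qquad\mathbf X_k\le C_1(2C_0+2).$$
These two bounds then propagate from $k=0$ to $k=K$. In particular,
$$W_k\le CB^k\qquad(0\le k\le K).\tag{5.16}$$

**Undoing the conjugation.** We evaluate $\sum_{d<K}\Phi_d\tilde Y$. For $d=0$ we have
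$$\tilde Y-\hat u=-2\operatorname{Re}\int_t^\infty(v-\beta).$$
By (5.16), this is a sum of elements of $\mathcal P_1,\dots,\mathcal P_{K-1}$ and an error of at most $C^Ke^{-\lambda_Kt}$.

For $1\le d<K$, Lemma 5.6 and (5.3) express $\Phi_d\tilde Y$ as a combination of terms (5.4) with $p=1$. The coefficients have absolute sum at most $C^dd!$. Insert
$$v=\sum_{j<K-d}v_j+w_{K-d}.$$
The $v_j$ contribute elements of $\mathcal P_{d+j}$. Since $N_{K-d}=2d$, property (N2) bounds the contribution of the remainder by
$$C^dd!\,(K/d)^{2d}\,r^{-d}\,W_{K-d}\,e^{-\lambda_{K-d}t}\le C^K(R/r)^{K-3/4}.$$
Here we used $d!\le d^d$ and $(K/d)^d\le e^K$.

Together with Lemma 5.7, this gives $\tilde u_k\in\mathcal P_k$ such that
$$\Big|\bar u-\sum_{1\le k<K}\tilde u_k\Big|\le C^K(AK/r)^{K-3/4}\qquad(x\in\Lambda,\ r\ge AK).$$
By uniqueness, $\tilde u_k=u_k$. Replacing $K$ by $K+1$ and enlarging $C$ proves (2.2). ∎

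### 5.6. Proof of Theorem 2.5

**A stable equilibrium.** We use the dual-lattice construction of Hudson and Ortner [8]. Take nearest-neighbour interactions on the square or triangular lattice, with $b=1$ and the core at the centre of a cell. Let
$$V_0(A)=\sum_\rho\psi(A_\rho),$$
where $\psi$ is smooth, even and $1$-periodic, and $\psi(s)=s^2/2$ for $|s|\le2/5$.

Consider the potential kernel of the dual graph, with unit flux and pole at the core. Assign to each bond the increment of this kernel across it. The resulting strain is divergence-free. It has circulation $1$ around the core and $0$ around every other cell. By the classical asymptotics of the kernel, it equals $D\hat u+D\bar u$ modulo $1$, with $D\bar u=O(r^{-2})$.

The flux through each level set of the kernel is $1$, and all contributions have the same sign. A dual edge crosses a level set together with its three or four rotated copies. Hence all strains are at most $1/3$ in modulus. So $\bar u$ is a strongly stable, rotationally symmetric critical point.

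**Proof of (a).** For $A\in\mathbb R^{\mathcal R}$, let $\zeta(A)$ be the $\partial$-derivative of the linear function that best fits $(A_\rho)$ in least squares. Near $0$, put
$$P=\operatorname{Re}(\zeta^{m+1}\bar\zeta).$$
Multiply by a radial cut-off and extend periodically. Then $\nabla^2P(0)=0$, and $P$ has point symmetry and $m$-fold symmetry. For $m=3$ it has the line reflection symmetry of [1], which maps $\zeta^3$ to $\bar\zeta^3$.

Adding $\tau P$ changes $N_d$ only for $d\ge m$. It changes $N_m$ by a nonzero multiple of
$$\tau\big[(m+1)\,\partial\big((\partial y)^m\bar\partial y\big)+\bar\partial\big((\partial y)^{m+1}\big)\big]+\text{complex conjugate}.$$

By Section 5.3, the source for $\kappa_{l+1}$ uses shifts of total size $m$. It also uses coefficients $\kappa_{l_s}$, or their conjugates, with $\sum l_s=l$. Inductively, $\kappa_l$ is a polynomial in $\tau$ of degree at most $l$. Its coefficient of $\tau^l$ comes from the displayed term alone.

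To compute that coefficient, write the corresponding part of $\partial y$ as
$$\varphi(z,L)=\sum_{l\ge0}\varphi_lL^lz^{-ml-1},\qquad\varphi_0=\beta.$$
For $l\ge1$, $\varphi_l$ is $-ml$ times the $\tau^l$ term of $\kappa_l$.

A source of excess $m$ cannot have a derivative falling on $L$. To obtain second exponent $0$, the single operator $\bar\partial$ must therefore fall on $\hat u$, giving $\bar\beta/\bar z$. Hence, for some constant $\nu\ne0$,
$$\partial_L\varphi=-\nu\tau\,\partial_z(\varphi^m),\qquad\text{that is,}\qquad\varphi_{l+1}=m\nu\tau\sum_{l_1+\dots+l_m=l}\varphi_{l_1}\cdots\varphi_{l_m}.$$
Thus $\varphi_l$ is a positive integer multiple of $\beta(m\nu\tau\beta^{m-1})^l$. So $\kappa_l$ has degree exactly $l$ in $\tau$, and it vanishes for only finitely many $\tau$.

Each admissible $m$ divides $4$ or $6$, so we may take $V=V_0$ on one of the two lattices. Since $\nabla P(Dy)=O(r^{-m-1})$ is square summable, the implicit function theorem continues the stable equilibrium to all small $\tau$.

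**Proof of (b).** Take $V_0$ on the square lattice. In the far field, $F$ is the five-point Laplacian. The recursion is linear, and it preserves the span of the monomials $z^{-a}\bar z^{\,n}$, $a>n\ge0$, and their conjugates. No logarithms occur.

The quantity $a+3c$ is positive on the exponents of multipoles and on every shift except $(3,-1)$, where it vanishes. The monomial $\bar z^jz^{-3j}$ therefore arises only from $\hat u$, through repeated use of the term $\frac16\partial^4$ in
$$F=4\partial\bar\partial+\tfrac16\partial^4+\cdots.$$
Its contribution to $u_{2j}$ is
$$\frac1{j!}\Big(-\frac{\bar z\,\partial^3}{24}\Big)^j\beta\log z=-\beta\,\frac{(3j-1)!}{24^j\,j!}\,\bar z^jz^{-3j}.$$
This is a full Fourier mode of $u_{2j}$, and the lower bound follows.

For large even $K$, Bernstein's inequality for trigonometric polynomials gives a lattice point with $r=K^2+O(1)$ at which $|u_K|\ge\frac12(cK/r)^K$. If (2.2) held with right side $(o(K)/r)^K$, subtracting the estimates for $K-1$ and $K$ would give $|u_K|\le(o(K)/r)^{K-1}$ there. This is a contradiction. ∎
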